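# Disks jammed in a rotating channel: exact profiles, failure of local equilibrium and a first-order transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hard frictionless disks in a narrow channel, jammed by gravity or a centrifuge, develop profiles of pressure, mass density and entropy density. Existing calculations of these profiles assume local equilibrium and treat mechanical instabilities approximately. We solve the Edwards ensemble of this system with neither simplification. Local equilibrium is confirmed when gravity supplies the load and when the centrifuge acts alone. It fails at leading order when the centrifuge competes with transverse gravity. The pressure that governs the local statistics then exceeds the mechanical pressure by an explicit amount. We determine the limiting profiles for every disk weight and filling. Above an explicit threshold in rotation rate, the column undergoes exactly one first-order transition as the filling grows, with a jump in the force on the end wall.

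## 1. Introduction

In a pile of grains, the load helps to decide which arrangements are stable. Profiles of such piles are commonly calculated as for a fluid, by giving each small segment the state that a homogeneous system would have at the same pressure. This is the assumption of local equilibrium. Does it survive when the load controls stability and itself depends on the arrangement?

Disks in a narrow channel allow this question to be settled within the configurational statistics of Edwards and Oakeshott [1]. Their jammed states were enumerated as sequences of tiles by Bowles, Saika-Voivod and Ashwin [2, 3]. Gundlach *et al.* [4] added transverse gravity, with a piston strong enough to leave the set of stable states unchanged.

Moore, Liu, Ballnus, Karbach and Müller [5] removed the piston and calculated profiles for four scenarios:

- (i) a vertical channel;
- (ii) a radial channel in a centrifuge, with its plane horizontal;
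- (iii) a vertical channel spinning about its axis;
- (iv) a radial channel in a centrifuge, with its plane vertical.

They assumed local equilibrium throughout. In (iii) and (iv) they corrected the tile populations afterwards by estimated survival fractions. In (iv) they identified two stability thresholds and retained only the lower one, which restricts the analysis to heavy disks.

Later work has treated thermal hard rods in external potentials [6] and disks of two sizes between pistons [7, 8]. In those models the allowed local configurations do not depend on the load. That volume and stress cannot be treated separately in the Edwards ensemble has been argued in other settings by Blumenfeld, Jordan and Edwards [9] and by Lévay *et al.* [10].

Here stability is imposed on each microstate before any average is taken. For (i) and (ii) this proves the profiles of Ref. [5]. For (iii) it gives an exact crossover for an arbitrary Lipschitz survival factor. The main results concern (iv), where we obtain the exact profiles, the correction to local equilibrium and the phase diagram.

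Section 2 defines the ensemble. Section 3 treats (i) and (iii), Sec. 4 treats (ii), and Sec. 5 treats (iv). The appendices prove the stability rules and the limit theorem.

## 2. Tiles and cells

There are $N\ge2$ disks of mass $\mu$ and diameter $\sigma$, numbered from the open end. The channel has width $\sigma+h$ with $0<h\le\sqrt{3/4}\,\sigma$. A *jammed microstate* is a local minimum of the potential energy $E$. Its probability is $e^{-E/T_k}/Z$, where $T_k$ is the intensity of agitation. This is the two-stage selection of Ref. [5], with the second stage taken to be rejection of unstable configurations.

Appendix A shows that every jammed disk touches a wall and its neighbors. Disks $i$ and $i+1$ form tile $i$. In units of $\sigma$, a tile is *long*, of length 1, if both disks touch the same wall. Otherwise it is *short*, of length

$$b=\sqrt{1-h^2/\sigma^2}\in[\tfrac12,1).$$

Let $p_i$ be the axial force carried by tile $i$, in units of $T_k/\sigma$. We call it the mechanical pressure. The following conditions are necessary and sufficient for stability.

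- In (i) and (ii), every disk belongs to a short tile.
- In (iii), there is no condition.
- In (iv), for every disk on the upper wall, the sum of $p_i$ over the short tiles containing it exceeds $2p_*$, where

$$p_*=\frac{\gamma b}{2(1-b^2)},\qquad \gamma=\frac{\mu gh}{T_k}. \tag{1}$$

Scenario (iv) thus has up to three zones, $k=0,1,2$, with $p<p_*$, $p_*<p<2p_*$ and $p>2p_*$. Zone $k$ permits at most $k$ consecutive upper disks. At $b=\frac12$ the variables of Ref. [5] are $\hat p=p/2$ and $\hat g=\gamma/2$, and the thresholds are the values $\hat p/\hat g=\frac13,\frac23$ stated there.

For the centrifuge we cut the disk sequence into *cells* that can follow one another freely. Cell $j$ has $n_j$ disks, length $\ell_j$ up to the start of the next cell, and gravitational energy $e_j$ in units of $T_k$.

| cell set $k$ | $j$ | cell | $n_j$ | $\ell_j$ | $e_j$ |
|---|---|---|---|---|---|
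| (ii) | 0 | run of one disk on a wall | 1 | $b$ | 0 |
| (ii) | 1 | run of two disks on a wall | 2 | $1+b$ | 0 |
| 0, 1, 2 | 0 | lower disk | 1 | 1 | 0 |
| 1, 2 | 1 | lower disk, then one upper | 2 | $2b$ | $\gamma$ |
| 2 | 2 | lower disk, then two upper | 3 | $1+2b$ | $2\gamma$ |

For each set, define the *statistical pressure* $\Pi_k(\alpha)$ at chemical potential $\alpha$ by

$$\sum_jw_j=1,\qquad w_j=e^{n_j\alpha-e_j-\ell_j\Pi_k(\alpha)}. \tag{2}$$

Under a uniform load $p$, cells occur with probabilities $w_j$ evaluated at $\Pi_k=p$. Local equilibrium is the assertion that $\Pi_k=p$ also holds at each point of a heterogeneous column.

With brackets denoting averages over $w_j$, differentiation of (2) gives the number of disks per diameter:

$$\rho_k(\alpha)=\Pi_k'(\alpha)=\frac{\langle n\rangle}{\langle\ell\rangle},\qquad \rho_k'(\alpha)=\frac{\langle(n-\rho_k\ell)^2\rangle}{\langle\ell\rangle}. \tag{3}$$

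We have $\alpha=\Pi_0<\Pi_1<\Pi_2$. For $k=1,2$, the bounds $w_0,w_1\le1$ imply $w_0\to1$ as $\alpha\to-\infty$ and $w_1\to1$ as $\alpha\to\infty$. Hence $\rho_1$ and $\rho_2$ increase strictly from 1 to $1/b$. The difference

$$D(\alpha)=\Pi_1(\alpha)-\alpha \tag{4}$$

is positive and increasing, and vanishes as $\alpha\to-\infty$.

The entropy per disk is

$$\bar S=-\langle\ln w\rangle/\langle n\rangle. \tag{5}$$

In scenario (iv), the populations of the tiles named $\mathsf{v,1,2,3,4}$ in Ref. [5] are

$$(\bar N_v,\bar N_1,\bar N_2,\bar N_3,\bar N_4)=\frac{\big(2w_1+2w_2,\ w_2,\ w_0(1-w_0),\ w_0^2,\ 0\big)}{\langle n\rangle}. \tag{6}$$

We also need the free energy density $\phi_k(\rho)=\sup_\alpha[\alpha\rho-\Pi_k(\alpha)]$. It satisfies

$$\phi_k(\rho)-\alpha\rho\ge-\Pi_k(\alpha),\quad\text{with equality exactly when }\rho=\rho_k(\alpha). \tag{7}$$

The function $\phi_0$ vanishes at $\rho=1$ and is infinite elsewhere. The functions $\phi_2\le\phi_1$ are bounded on $[1,1/b]$.

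## 3. Gravity

In scenarios (i) and (iii), $p_i=\delta i$ with $\delta=\mu g\sigma/T_k$ in every microstate. Making tile $i$ long multiplies the weight by $t_i=t(p_i)$, where $t(p)=e^{-(1-b)p}$.

To treat both scenarios together, we accept each disk that belongs to no short tile with probability $\kappa_i=\kappa(p_i)$, where $\kappa$ is Lipschitz. Scenario (i) has $\kappa=0$ and the Edwards ensemble of (iii) has $\kappa=1$. The survival fraction $R_\omega$ of Ref. [5] is another admissible choice.

Let $u_i$ be the odds that tile $i$ is long when only disks $1,\dots,i$ and tiles $1,\dots,i$ are weighted. Define $v_i$ likewise from the other end. Summing over one tile at a time gives

$$u_i=t_i\frac{1+\kappa_iu_{i-1}}{1+u_{i-1}},\qquad v_i=t_i\frac{1+\kappa_{i+1}v_{i+1}}{1+v_{i+1}}, \tag{8}$$

with $u_1=\kappa_1t_1$ and $v_{N-1}=\kappa_Nt_{N-1}$. For every $N$, the exact odds that tile $i$ is long are $u_iv_i/t_i$. The tiles form a Markov chain, in which these odds are $v_i$ after a short tile and $\kappa_iv_i$ after a long one.

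All $u_i,v_i$ lie in $[0,1]$. There the maps (8) contract logarithmic distances by a factor $\frac12$, because

$$0\le\frac u{1+u}-\frac{\kappa u}{1+\kappa u}\le\frac12 .$$

Their fixed point at constant $p$ is

$$u(p)=\tfrac12\Big[\kappa t-1+\sqrt{(1-\kappa t)^2+4t}\Big].$$

The contraction property makes $\ln u(p)$ Lipschitz. The errors $d_i=|\ln u_i-\ln u(p_i)|$ therefore obey $d_2\le\ln2$ and $d_i\le\frac12d_{i-1}+O(\delta)$, and similarly for $v_i$. Hence

$$\mathrm{Prob}(\text{tile }i\text{ long})=\bar N(p_i)\big[1+O(\delta+2^{-i}+2^{i-N})\big],\qquad \bar N=\frac{u^2}{t+u^2}. \tag{9}$$

As $\delta\to0$, the mean depth $z$ and the entropy per disk become

$$\frac{\mu gz}{T_k}=\int_0^p\big[b+(1-b)\bar N\big]dp',\qquad \bar S=(1-\bar N)\,\mathsf H\Big(\frac u{1+u}\Big)+\bar N\,\mathsf H\Big(\frac{\kappa u}{1+\kappa u}\Big),$$

where $\mathsf H$ is the binary entropy.

The cases $\kappa=0$ and $\kappa=1$ reproduce the two limiting profiles of Ref. [5], and (9) connects them. The interpolation proposed there does not reach scenario (i). With $R_\omega=0$ and $p\to0$ it gives $\bar N=\frac14$ instead of $(5-\sqrt5)/10$.

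## 4. Centrifuge

Let the channel extend from the axis of rotation to a closed end, and let $\omega$ be the angular velocity. Disk $i$ lies at distance $x_i>0$ from the axis. Set $\epsilon=\sigma\omega\sqrt{\mu/T_k}$ and $r_i=\epsilon x_i/\sigma$. Then

$$p_i=\epsilon\sum_{j\le i}r_j,\qquad \frac E{T_k}=-\frac12\sum_ir_i^2+\gamma N_{\rm upper},$$

where the last term is absent in (ii). The pressure now depends on the microstate.

We let $\epsilon\to0$ at fixed outer radius $r_N=R$, with $\epsilon N$ tending to the *filling* $M$. A *profile* consists of an inner edge $a\in[0,R]$ and a measurable density $\rho(r)\in[1,1/b]$ on $[a,R]$. It determines the scaled disk label and the pressure,

$$m(r)=\int_a^r\rho\,dr',\qquad p(r)=\int_a^r\rho\,r'dr'. \tag{10}$$

Its filling is $m(R)$ and its free energy is

$$I[\rho]=\int_a^R\Big[\phi_{k(r)}(\rho)-\tfrac12r^2\rho\Big]dr. \tag{11}$$

In scenario (iv), the zone $k(r)$ is determined by the profile's own pressure $p(r)$.

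All minimizers found below have the form $\rho=\rho_k(\alpha(r))$, with $\alpha$ bounded and piecewise continuous. For these, Appendix B proves the following limit theorem.

*The quantity $-\epsilon\ln Z$ converges to the minimum $F(M)$ of $I$ at filling $M$. If the minimizer is unique, then $m(r)$, $p(r)$ and the tile populations of any macroscopic segment converge in probability to its values. Fixed deviations have probability exponentially small in $N$. The Shannon entropy of a macroscopic segment, multiplied by $\epsilon$, converges to $\int\bar S\,dm$.*

Scenario (ii) has a single cell set, so we drop the index $k$. For any real $\nu$, (7) gives

$$I-\nu M\ge-\int_a^R\Pi\big(\nu+\tfrac12r^2\big)dr .$$

The right side is smallest when $\Pi(\nu+\frac12a^2)=0$, or at $a=0$ if $\Pi(\nu)\ge0$. This choice of $a$ and $\alpha=\nu+\frac12r^2$ give the unique minimizer. Its filling increases continuously from 0 to $R/b$ with $\nu$.

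Since $d\Pi/dr=\rho r=dp/dr$, we have $\Pi=p$ unless the column is overfilled, meaning $\Pi(\nu)>0$. Local equilibrium therefore holds in (ii) for a column that stops short of the axis or, as in Ref. [5], just reaches it.

## 5. Centrifuge with gravity

In scenario (iv) the zone boundaries, which we call fronts, move when the profile changes. We minimize $I$ separately over profiles with two and three zones and then compare the results.

### 5.1. Stability fronts

Put $c=\sqrt{2p_*}$. We consider only profiles with finite $I$. They have $\rho=1$ up to the first front,

$$s_1=\sqrt{a^2+c^2}.$$

If $R\le c$, or if $M\le M_0=R-\sqrt{R^2-c^2}$, the only such profile lies entirely on the lower wall. We therefore assume $R>c$ and $M_0<M<M_\infty$, where $M_\infty=c+(R-c)/b$ is the largest possible filling. Then $s_1<R$.

By (10), $d(r^2)/dp=2/\rho\in[2b,2]$. A second front $s_2$, if present, thus satisfies

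$$s_2\ge R_*=c\sqrt{1+b}. \tag{12}$$

For real $\nu$ and $\lambda\ge0$, set

$$\alpha(r)=\nu+\lambda r+\tfrac12r^2,\qquad \Gamma(a,s)=-\int_a^{s_1}\alpha\,dr-\int_{s_1}^s\Pi_1(\alpha)\,dr .$$

The derivative

$$\frac{\partial\Gamma}{\partial a}=Q(a)=\alpha(a)+\frac a{s_1}D\big(\alpha(s_1)\big) \tag{13}$$

does not depend on $s$. It increases strictly from $Q(0)=\nu$ to infinity. So $\Gamma$ has a unique minimum on $a\ge0$, at the point $a_{\nu,\lambda}$ where $Q=\nu_+=\max(\nu,0)$. This point is zero exactly when $\nu\ge0$.

Let $\rho_{\nu,\lambda}$ have inner edge $a_{\nu,\lambda}$, density 1 up to $s_1$, and density $\rho_1(\alpha(r))$ for all $r>s_1$. For any profile and any $s\in[s_1,R]$, (7) gives

$$\int_a^s[\phi(\rho)-\alpha\rho]\,dr\ \ge\ \Gamma(a,s)\ \ge\ \Gamma(a_{\nu,\lambda},s), \tag{14}$$

where $\phi=\phi_0$ below $s_1$ and $\phi=\phi_1$ above it. Equality holds throughout exactly when the profile agrees with $\rho_{\nu,\lambda}$ up to $s$.

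We need three properties of the family $\rho_{\nu,\lambda}$. Write $m_1=s_1-a$ and $D_1=D(\alpha(s_1))$.

**(a)** By (13), raising $\nu$ or $\lambda$ cannot raise $a$ or $s_1$. It strictly raises the density beyond $s_1$. Each pressure $p>p_*$ is then reached at a strictly smaller radius, and hence at a strictly larger label $m=\int_0^pdp'/r(p')$. Neither $m_1$ nor $m_1/s_1$ decreases.

**(b)** Since $\alpha(s_1)-\alpha(a)=\lambda m_1+p_*$, the condition $Q=\nu_+$ reads

$$\alpha(s_1)+\frac a{s_1}D\big(\alpha(s_1)\big)=\nu_++p_*+\lambda m_1. \tag{15}$$

When $\lambda$ grows, the right side grows and $a/s_1$ does not. Hence $\alpha(s_1)$ and $D_1$ grow.

**(c)** Beyond $s_1$ we have $d\Pi_1(\alpha)/dr=\rho(r+\lambda)$. Integrating, with the initial value supplied by (15), gives

$$\Pi_1(\alpha(r))=p(r)+\nu_++\frac{m_1}{s_1}D_1+\lambda m(r). \tag{16}$$

### 5.2. Two zones

Let $I_1$ be the functional (11) with $\phi_1$ used everywhere beyond $s_1$. Then $I\le I_1$, with equality if $p(R)\le2p_*$.

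Let $A_\nu$ be the restriction of $\rho_{\nu,0}$ to $r\le R$. Its inner edge tends to infinity as $\nu\to-\infty$, so $s_1=R$ at some $\nu$. From there on, its filling increases continuously and strictly from $M_0$ to $M_\infty$. Call the inverse function $\nu_A(M)$.

By (14) with $\lambda=0$ and $s=R$, the profile $A_\nu$ uniquely minimizes $I_1-\nu M$. It is therefore the unique minimizer of $I_1$ at its own filling. The minimum $F_A(M)$ is convex, with $F_A'=\nu_A$.

If $R\le R_*$, then $I=I_1$ for every profile by (12), and the problem is solved. Suppose from now on that $R>R_*$. The end pressure of $A$ then passes through $2p_*$ at a unique filling $M_+<M_\infty$.

### 5.3. Three zones

Let $\mathcal C$ be the set of profiles with $p(R)\ge2p_*$. We first minimize $I-\nu M$ over $\mathcal C$ at fixed $\nu$.

Let $s_2(\lambda)$ be the radius at which the pressure of $\rho_{\nu,\lambda}$ reaches $2p_*$. By (a) it decreases strictly. As $\lambda\to\infty$, the inner edge tends to 0 and the density beyond $s_1$ tends to $1/b$, so $s_2(\lambda)\to R_*$. Consider the mismatch

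$$\Delta(\lambda)=\Pi_1\big(\nu+\lambda s_2+\tfrac12s_2^2\big)-\Pi_2\big(\nu+\tfrac12s_2^2\big),\qquad s_2=s_2(\lambda). \tag{17}$$

By (a), (b) and (16), the first term increases without bound. The subtracted term decreases. Moreover $\Delta(0)<0$, because $\Pi_1<\Pi_2$. So $\Delta$ has a unique zero $\lambda^*(\nu)>0$, which depends continuously on $\nu$.

Take any profile in $\mathcal C$, with second front at $s$. Apply (14) inside $s$ and (7) outside, and use $p(s)=2p_*$. For every $\lambda\ge0$ this gives

$$I-\nu M\ \ge\ \Omega(s,\lambda)=2\lambda p_*+\Gamma(a_{\nu,\lambda},s)-\int_s^R\Pi_2\big(\nu+\tfrac12r^2\big)dr. \tag{18}$$

For $R_*<s<s_2(0)$, choose $\lambda=\lambda_s$ so that $s_2(\lambda_s)=s$. For larger $s$, choose $\lambda_s=0$.

In the first range, $\partial\Omega/\partial\lambda$ is $2p_*$ minus the pressure of $\rho_{\nu,\lambda}$ at $s$, so it vanishes at $\lambda_s$. The variation of $a_{\nu,\lambda}$ contributes nothing, since either $Q=0$ or $a_{\nu,\lambda}$ stays at zero. In both ranges, therefore,

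$$\frac d{ds}\Omega(s,\lambda_s)=\Pi_2\big(\nu+\tfrac12s^2\big)-\Pi_1\big(\nu+\lambda_ss+\tfrac12s^2\big).$$

By the monotonicity of $\Delta$, this is negative for $s<s_2(\lambda^*)$ and positive for $s>s_2(\lambda^*)$. The bound thus has its unique minimum on $(R_*,R]$ at

$$s^*=\min\{R,\ s_2(\lambda^*)\}.$$

A front at $R_*$ itself does worse. For $s$ slightly above $R_*$, $\lambda_s$ is large and $\Omega(\cdot,\lambda_s)$ decreases on $[R_*,s]$. Hence $\Omega(R_*,\lambda_s)>\Omega(s,\lambda_s)$.

Exactly one profile attains the bound at $s^*$:

$$B_\nu:\quad\rho(r)=\begin{cases}1,&a_{\nu,\lambda}<r<s_1,\\ \rho_1(\nu+\lambda r+\frac12r^2),&s_1<r<s^*,\\ \rho_2(\nu+\frac12r^2),&s^*<r\le R,\end{cases}\qquad\lambda=\lambda_{s^*}\ge\lambda^*>0. \tag{19}$$

We call $B_\nu$ *truncated* if $s^*=R$. Otherwise $\lambda=\lambda^*$, and (16) and (17) give $\Pi_2(\nu+\frac12R^2)>2p_*$. It follows that $B_\nu$ is truncated for all sufficiently negative $\nu$.

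The density in zone 1 determines both $\nu$ and $\lambda$. So the profiles $B_\nu$ are distinct from one another and from every $A_{\nu'}$. Since each uniquely minimizes $I-\nu M$ on $\mathcal C$, their filling increases strictly with $\nu$. The filling is also continuous in $\nu$. Because $I$ is bounded on $\mathcal C$, its limits as $\nu\to\mp\infty$ are the smallest filling $M_-$ and the largest filling $M_\infty$ in $\mathcal C$.

For each $M\in(M_-,M_\infty)$ there is thus a unique $\nu=\nu_B(M)$ for which $B_\nu$ has filling $M$. This profile uniquely minimizes $I$ in $\mathcal C$ at that filling. The minimum $F_B(M)$ has $F_B'=\nu_B$.

Finally, $M=\int dp/r(p)$, and $d(r^2)/dp\ge2b$. The smallest filling $M_-$ is therefore attained only by the profile with $s_2=R$ and $\rho=1/b$ throughout zone 1. In particular $M_0<M_-<M_+$, and every profile with $s_2<R$ has $M>M_-$.

### 5.4. First-order transition

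A profile with $p(R)\le2p_*$ has $I=I_1\ge F_A$. Every other profile has $M>M_-$ and $I\ge F_B$. Also $I[A]\le F_A$ and $I[B]=F_B$. Setting $F_B=\infty$ for $M\le M_-$, we obtain

$$F(M)=\min\{F_A(M),F_B(M)\}, \tag{20}$$

and only $A$ and $B$ can be minimizers. Three observations decide between them.

1. Just above $M_-$, the profile $B$ is truncated. Then $F_B=I_1[B]>F_A$.
2. For $M\ge M_+$, the profile $A$ belongs to $\mathcal C$. Then $F_B<I[A]\le F_A$.
3. For $M_-<M\le M_+$, put $\nu=\nu_A(M)$. The profile $\rho_{\nu,0}$ reaches pressure $2p_*$ at a label of at least $M$. By (a), $B_\nu$ reaches it at a strictly larger label, so its filling exceeds $M$. Hence $\nu_B(M)<\nu_A(M)$, and $F_A-F_B$ increases strictly on this interval.

The difference $F_A-F_B$ therefore has exactly one zero. At and beyond that zero $B$ cannot be truncated, by the argument in observation 1. We have proved the following.

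*For every $\gamma>0$ and $R>R_*$ there is a unique filling $M_c\in(M_-,M_+)$ with these properties. For $M_0<M<M_c$ the limiting profile is the two-zone profile $A$. For $M_c<M<M_\infty$ it is the three-zone profile (19), with $\lambda$ the unique zero of (17). At $M_c$ the slope of $F$ jumps down, zone 2 appears with nonzero thickness, and the pressure on the end wall jumps from strictly below $2p_*$ to strictly above it.*

The transition can also be reached by varying the rotation rate. The construction is continuous in $R$, so the unique zero $M_c(R)$ is continuous. As $R\downarrow R_*$, we have $M_-\to c+(R_*-c)/b>R_*$. As $R\to\infty$, we have $M_+\le2p_*/\sqrt{R^2-4p_*}\to0$. Changing $\omega$ leaves $\gamma$ and $M/R=N\sigma/x_N$ fixed. Every such ray with $0<M/R\le1$ must cross the line $M_c(R)$.

### 5.5. Failure of local equilibrium

Let $\Pi(r)$ be the statistical pressure of the limiting profile. It is continuous at $s_2$, because $\Delta=0$, and $d\Pi/dr=dp/dr$ in zone 2. Equation (16) then gives, for all $r>s_1$,

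$$\boxed{\ \Pi(r)-p(r)=\nu_++\Big(1-\frac a{s_1}\Big)D_1+\lambda\min\{m(r),m(s_2)\}\ >\ 0.\ } \tag{21}$$

The last term is absent in phase $A$. *Beyond the first front, the column is everywhere strictly denser than a homogeneous system with the same stability rule and the same mechanical pressure.* The difference persists as $N\to\infty$.

The term $\nu_+$ occurs only in an overfilled column, as in scenario (ii). The other two terms come from the fronts. Shortening a tile moves all disks inside it outward and raises the pressure. The fronts then shift to smaller labels, and more disks gain access to a larger cell set. The resulting gain in statistical weight acts as an additional load.

For the width $b=\frac12$ used in Ref. [5], Eq. (2) is at most quadratic. Put $y=e^{\alpha-\gamma}$, $q_1=1+y$ and $q_2=\sqrt{(1+y)^2+4ye^{-\gamma}}$. Then, for $k=1,2$,

$$\Pi_k=\alpha+\ln\frac{1+y+q_k}2,\qquad \rho_k=\frac32+\frac{y-1}{2q_k}. \tag{22}$$

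A column that just reaches the axis has $\nu=0$. The comparisons in observations 1 and 2 apply equally to $I-\nu M$ at $\nu=0$. They show that $A_0$ is the limiting profile at its own filling when $R\le s_2(\lambda^*)$, and that $B_0$ is when $R\ge s_2(0)$. The first range includes all $R\le R_*=\sqrt{2\hat g}$.

For $A_0$ and $r>c=\sqrt{4\hat g/3}$, the profiles are elementary:

$$\rho=1+\frac1{1+e^{2\hat g-r^2/2}},\qquad p=\frac{r^2}2+\ln\frac{1+e^{r^2/2-2\hat g}}{1+e^{-4\hat g/3}}, \tag{23}$$

$$\bar S=\frac{\mathsf H(\rho-1)}\rho,\qquad \Pi-p=\ln\big(1+e^{-4\hat g/3}\big). \tag{24}$$

For $B_0$ the excess pressure is larger, by (b) and (21).

The density jumps at the first front, whereas the approximate profile of Ref. [5] is continuous there. The excess (24) is small for heavy disks. For light disks it tends to $\ln2$, although the mechanical pressure at the front tends to zero. The density just beyond the front then tends to $3/2$, while local equilibrium would give $(5-\sqrt5)/2\approx1.38$.

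## 6. Conclusion

The failure of local equilibrium found here combines two ingredients. The set of stable arrangements depends on the load, and the load on a given disk depends on the arrangement. Only scenario (iv) has both. Together they couple distant parts of the column, and this coupling permits a phase transition in one dimension, as in other systems with long-range interactions [11].

These results describe the Edwards ensemble. They do not show that a particular shaking protocol samples it, and simulations of tapped narrow columns have found departures from it [12]. In (iv) we have not included the additional survival fraction by which Ref. [5] models the dynamical loss of stable tiles. Wider channels, whose jammed states are much more varied [13], are also not covered. For a given protocol, the excess pressure (21) and the jump in the end-wall force provide two quantitative tests of the ensemble.

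## Appendix A. Mechanical stability

Let the disk centers be $(x_i,y_i)$, with $|y_i|\le h/2$ and $x_N\le L$. Neighbors do not overlap when

$$x_{i+1}-x_i\ge\xi_i=\sqrt{\sigma^2-(y_{i+1}-y_i)^2}.$$

Since $\xi_i\ge\sigma/2$, this also prevents all other overlaps. The energy is

$$E=\sum_i[U(y_i)-V(x_i)].$$

Here $V=\mu gx$ under gravity, and $V=\frac12\mu\omega^2x^2$ with $x>0$ in the centrifuge. The transverse potential $U$ is $-\frac12\mu\omega^2y^2$ in (iii), $\mu gy$ in (iv), and zero otherwise. As in Ref. [5], scenario (ii) omits the transverse component of the centrifugal force. In all cases $V$ is convex with $V'>0$, and $U$ is concave.

Opening the axial gap after disk $i$ raises $E$ at the rate $f_i=\sum_{j\le i}V'(x_j)>0$. Local minima therefore have no gaps. They are exactly the local minima of $E$ as a function of the $y_i$ alone, with $x_i=L-\sum_{j\ge i}\xi_j$.

Each $x_i$ is convex in each $y_j$, and $x_1$ is strictly so. Thus $E$ is strictly concave in each $y_j$ separately. At a local minimum, every $y_j$ must equal $\pm h/2$, and every derivative of $E$ away from a wall must be strictly positive. These conditions are also sufficient.

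For disk $i$, that derivative is

$$\frac h{b\sigma}\sum_{\text{short tiles }j\ni i}f_j\ -\ \operatorname{sgn}(y_i)\,U'(y_i).$$

The contribution of $U$ vanishes in (i) and (ii). It is positive in (iii) and for lower disks in (iv). For upper disks in (iv) it equals $-\mu g$. With $p_j=f_j\sigma/T_k$ and $h^2=(1-b^2)\sigma^2$, the rules of Sec. 2 follow.

## Appendix B. Convergence of profiles

We use the standard large-deviation method of exponential tilting [14]. By (2), a string of cells with $n$ disks and length $\ell$ has gravitational weight

$$e^{-\sum e_j}=e^{-\alpha n+\Pi_k(\alpha)\ell}\prod w_j. \tag{B1}$$

The products $\prod w_j$ sum to one over all strings with a given number of cells.

Linear interpolation of the disk labels turns a microstate into a profile. We measure the distance between profiles by the supremum norm of $m(r)$, extended by zero for $r<a$. The set of profiles is compact. The inner edge, the pressure and the centrifugal energy are continuous on it.

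**Upper bound.** Fix a profile $\rho$. Choose finitely many disjoint closed intervals $J_i\subset(a,R)$ that avoid its fronts and cover all but a length $\eta$. Assign a number $\alpha_i$ to each.

In all microstates sufficiently close to $\rho$, the disks in $J_i$ obey the stability rule of a single zone. Apart from a bounded number of disks, they form a string of cells from the corresponding set. At most $\eta/(b\epsilon)+O(1)$ disks remain, each with two choices of wall. Apply (B1) on each $J_i$ and sum. Summing over the numbers of cells and of remaining disks costs only a power of $N$. The total weight $Z_\zeta$ of microstates within distance $\zeta$ of $\rho$ therefore satisfies

$$\lim_{\zeta\to0}\limsup_{\epsilon\to0}\epsilon\ln Z_\zeta\le\int\tfrac12r^2\rho\,dr-\sum_i\int_{J_i}[\alpha_i\rho-\Pi_k(\alpha_i)]\,dr+\frac\eta b\ln2. \tag{B2}$$

Optimizing $\alpha_i$ replaces the integrand on $J_i$ by $\phi_k$ of the mean density there. Now refine the intervals and let $\eta\to0$. The mean densities converge almost everywhere, and $\phi_k$ is lower semicontinuous and bounded below. By Fatou's lemma, the left side of (B2) is at most $-I[\rho]$. This includes the case $I=\infty$.

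By compactness, $\limsup\epsilon\ln Z\le-F$. For any closed set containing no minimizer, a finite cover gives an exponent strictly below $-F$.

**Lower bound.** Take a minimizer and regard its $\alpha$ as a function of the label $m$. Cut the labels beyond $m_1$ into short blocks, with $m_1=0$ in (ii). If there is a second front, make its label a cut point. On each block, replace $\alpha$ by its supremum plus a small $\theta>0$.

Fill each block with independent cells drawn with probabilities $w_j$, completing it with a bounded number of one-disk cells. Use one-disk cells also below $m_1$ and at both ends. By the law of large numbers, the resulting profile converges in probability. Its limit is denser than the minimizer at every label beyond $m_1$.

Because the outer end is fixed, every label $m<M$ lies strictly farther from the axis than in the minimizer. The inner edge is thus positive, and the pressures at the labels of the original fronts strictly exceed their thresholds. Pressure increases along the column, so the constructed microstate is jammed with probability tending to one.

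Sum (B1) over these microstates, and then let $\theta$ and the block size tend to zero. Equality in (7) gives $\liminf\epsilon\ln Z\ge-F$. Together with the upper bound, this proves convergence of the free energy and exponential concentration of the profile.

**Tile populations.** Apply (B2) at the unique minimizer, with $\alpha_i$ a value of $\alpha(r)$ in $J_i$. For fine intervals, the right side is arbitrarily close to $-F$.

Under the weights $\prod w_j$, with the numbers of cells fixed, the cells are independent. The count of cells $j$ in a string, minus $w_j/\langle\ell\rangle$ times the string's length, has mean zero. It changes by a bounded amount when one cell is changed. The same holds for adjacent pairs $j,j'$, with coefficient $w_jw_{j'}/\langle\ell\rangle$ and mean $O(1)$.

We use McDiarmid's inequality [15]: a function of $n$ independent variables that changes by at most $C$ with each variable deviates from its mean by $x$ or more with probability at most $2e^{-2x^2/(nC^2)}$. Apply it to the sum over all strings in a segment. A deviation $\theta/\epsilon$ then lowers the right side of (B2) by a constant times $\theta^2$, where the constant does not depend on the intervals. Such deviations are therefore exponentially improbable. This proves convergence of the cell frequencies and of the populations (6).

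**Entropy.** Divide a segment into short pieces and count the strings with the cell frequencies just established. The multinomial formula bounds $\epsilon$ times the entropy of the segment by $\int\bar S\,dm+o(1)$. Atypical strings contribute $o(1)$.

For the whole column, the entropy is $\ln Z+\langle E\rangle/T_k$, where the average is over the ensemble. The limits already proved, together with (2), show that $\epsilon$ times this quantity tends to $\int_0^M\bar S\,dm$. By subadditivity of entropy, the upper bounds for a segment and for its complement must both be attained.
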